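# Statistical analysis of factor models with almost as many factors as variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies factor models in which the number of factors $r$ may be any fixed fraction, less than one, of the number of variables $N$, while the number of observations $T$ is only of order $N$. Maximum likelihood is then inconsistent. We show that estimation and inference remain possible for generic loadings. First, the idiosyncratic variances are identified with a Lipschitz constant free of the dimension. Second, the idiosyncratic covariance matrix can be estimated consistently whenever $T/N$ is bounded away from zero, even if $r>T$ and the matrix has $o(N)$ nonzero entries per row at unknown positions. Third, for uncorrelated errors and $T/N$ above a constant, we recover $r$ exactly and obtain $\sqrt T$-consistent, asymptotically normal estimators. Efficiency is also discussed.

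## 1. Introduction

A factor model divides the covariance of $N$ variables into a common part of rank $r$ and an idiosyncratic part. Two theories describe how well this division can be learned from $T$ observations. The classical theory [1, 18] holds $N$ fixed and allows any identified number of factors. For almost all loadings, this means any $r$ below the Ledermann bound, which is about $N-\sqrt{2N}$ [8, 19, 26]. The large-dimensional theory lets $N$ be comparable with $T$. For maximum likelihood it is due to Bai and Li [2], who obtain consistency, rates and limiting distributions under unknown heteroscedasticity. They hold $r$ fixed and require every factor to be pervasive.

Neither theory covers a large panel with many factors. When $r$, $N$ and $T$ are proportional, the number of loadings is proportional to the number of data points, and the loadings become incidental parameters. Proposition 6.1 shows that the likelihood estimator of the variances is then inconsistent at every parameter value.

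In this paper we allow $r\le(1-\eta)N$, for any fixed $\eta>0$, and prove three results for generic loadings.

1. The variances are a Lipschitz function of the population covariance matrix, with a constant that does not depend on $N$ (Theorem 3.1).
2. The idiosyncratic covariance matrix, diagonal or sparse, is consistently estimable when $T$ is an arbitrarily small fixed fraction of $N$ (Theorem 4.1). For example, $r=0.99N$ and $T=0.01N$ are allowed.
3. If the errors are uncorrelated and $T/N$ exceeds a constant, each variance has a $\sqrt T$-consistent and asymptotically normal estimator (Theorem 5.1).

The range of $r/N$ cannot be enlarged, since identification fails beyond the Ledermann bound.

Earlier large-dimensional work relaxes other restrictions. Correlated errors are treated in [3, 4, 13], weaker loadings in [5], and a slowly growing number of factors in [20]. Methods for heteroscedastic noise [6, 17, 31] concern signals of low rank. When the population covariance is known, minimum trace factor analysis recovers the variances if all leverages are below $1/2$ [24], and also for uniformly random loading spaces with $r$ close to $N$ [25]. To our knowledge, consistent estimation of unequal variances with $r$, $N$ and $T$ proportional has not been established in this literature.

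The proofs borrow several ideas. Our notion of genericity is that of smoothed analysis [28], and the identification inequality was suggested by the rule for atoms of a free convolution [9]. Population spectra are estimated in [12, 16], and jointly with one scalar noise level in [30]. We estimate the spectrum simultaneously for every candidate idiosyncratic covariance matrix, using concentration at speed $N^2$ as in [14]. Unbiased estimation of a Taylor expansion appears in [23, 32]. The efficiency theory of [15] for smooth covariance functionals requires $N\le T^a$ with $a<1$, while [21] treats eigenvalues and spectral projections in the proportional regime. We reach that regime for implicitly defined functionals by using the complex Gaussian isometry of [7].

Section 2 gives the model and Section 3 treats identification. Sections 4 and 5 present the estimators and their properties. Section 6 compares them with maximum likelihood, Section 7 comments on computation, and Section 8 concludes. All proofs are in the Appendix. We write $\|A\|$ for the spectral norm, $\|A\|_F$ for the Frobenius norm, and $A\circ B$ for the entrywise product. A prime denotes transposition without conjugation. The positive constants $c$ and $C$ depend only on the constants in the assumptions and may change from line to line.

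## 2. Factor models

We observe
$$z_t=\Lambda f_t+e_t,\qquad t=1,\dots,T,$$
where $\Lambda$ is $N\times r$. The covariance matrix of $z_t$ is
$$\Sigma_{zz}=L+\Sigma_{ee},\qquad L=\Lambda M_{ff}\Lambda'.$$
Let $P$ be the orthogonal projection onto the null space of $\Lambda'$. Fix $C_0\ge3$ and $\eta,\varepsilon\in(0,1)$. All limits are taken as $N\to\infty$.

**Assumption A.** We have $f_t=M_{ff}^{1/2}x_{1t}$ and $e_t=\Sigma_{ee}^{1/2}x_{2t}$. The vectors $x_t=(x_{1t}',x_{2t}')'$ are i.i.d. and have independent entries. Each entry $x$ satisfies $Ex=0$, $Ex^2=1$, $E\exp(x^2/C_0)\le2$ and $\operatorname{Var}(x^2)\ge1/C_0$.

**Assumption B.** We have $r\le(1-\eta)N$, and $M_{ff}$ is nonrandom with $M_{ff}\succeq C_0^{-1}I_r$.

**Assumption C.** We have $\Lambda=\Lambda_0+\varepsilon N^{-1/2}G$. Here $\Lambda_0$ is any nonrandom matrix with $\|\Lambda_0\|\le C_0$, and $G$ has independent standard normal entries and is independent of the $x_t$.

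**Assumption D.** The matrix $\Sigma_{ee}$ belongs to a known closed set $\mathcal C$ of symmetric matrices with eigenvalues in $[C_0^{-1},C_0]$. For each fixed $u>0$, the set $\mathcal C$ can be covered by $\exp(o(N^2))$ Frobenius balls of radius $u\sqrt N$.

Assumption A has no intercept. An intercept can be removed by differencing disjoint pairs of observations.

The loadings are normalized to have bounded norm, so the factor strengths are carried by $M_{ff}$. A pervasive factor corresponds to an eigenvalue of order $N$. Assumption B permits such factors, and it also permits factors too weak to produce an outlying sample eigenvalue.

Assumption C is a quantitative form of "almost all loadings." The matrix $\Lambda_0$ may be sparse, may have leverages equal to one, and may define an unidentified model. The perturbation size $\varepsilon$ may be arbitrarily small, but it is fixed. The estimators use neither $\Lambda_0$ nor $\varepsilon$.

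We call the model *strict* if $\mathcal C$ consists of all diagonal matrices with entries in $[C_0^{-1},C_0]$. We then write $\Sigma_{ee}=\operatorname{diag}(\sigma_1^2,\dots,\sigma_N^2)$. Assumption D also covers matrices with at most $m=o(N)$ nonzero entries per row, whose logarithmic covering number is $O(Nm\log(eN/m)+Nm\log(C/u))$.

## 3. Identification

Uniqueness alone is not enough when $N$ grows, because a competing decomposition could come ever closer to fitting. To measure the fit, define for a symmetric matrix $A$ with eigenvalues $\mu_j$
$$n_\tau(A)=\sum_{j=1}^N\frac{\tau^2}{\mu_j^2+\tau^2}.$$
This is a smoothed count of the eigenvalues near zero. At the true decomposition, $n_\tau(\Sigma_{zz}-\Sigma_{ee})\ge N-r$.

**Theorem 3.1.** *Let Assumptions B–D hold.*

(a) *There are constants $c,C$ such that, for each fixed $\tau\in(0,1]$, with probability tending to one,*
$$n_\tau(\Sigma_{zz}-\Gamma)\le N-r-c\|\Gamma-\Sigma_{ee}\|_F^2+C\tau^2N\quad\text{for all }\Gamma\in\mathcal C.\tag{3.1}$$

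(b) *In the strict model, with probability tending to one,*
$$\|\Gamma-\Sigma_{ee}\|\le C\|\Sigma_{zz}-L_1-\Gamma\|\tag{3.2}$$
*for all $\Gamma\in\mathcal C$ and all symmetric $L_1$ of rank at most $r$, and*
$$\|\Delta\|\le C\|P\Delta P\|\quad\text{for all real diagonal }\Delta.\tag{3.3}$$

Setting the right side of (3.2) to zero gives uniqueness. Thus (3.2) is a dimension-free stable version of the generic identification theorem of Bekker and ten Berge [8], in the range $r\le(1-\eta)N$.

## 4. Consistent estimation

Bai and Li [2] avoid incidental parameters by estimating the second moment of the factors in place of their values. We go one step further and replace the loadings by a spectral distribution.

In this section we take $T\le N$, discarding observations if necessary. Let $Z=(z_1,\dots,z_T)$. For $\Gamma\in\mathcal C$ and a probability measure $\nu$ on $[0,\infty]$, put
$$b_\Gamma(s)=\frac1T\operatorname{tr}\Big(sI_T+\frac1TZ'\Gamma^{-1}Z\Big)^{-1},$$
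$$D(\Gamma,\nu)=\int_1^2\Big|1-sb_\Gamma(s)-\frac NT\int\frac{b_\Gamma(s)x}{1+b_\Gamma(s)x}\,\nu(dx)\Big|\,ds.$$
The quantity $D$ is the residual in the Marchenko–Pastur equation [27] when $\nu$ is proposed as the spectral distribution of $\Gamma^{-1/2}\Sigma_{zz}\Gamma^{-1/2}$. At $\Gamma=\Sigma_{ee}$, that distribution has mass $1-r/N$ at one.

Let $(\hat\Sigma_{ee},\hat\nu)$ maximize $\nu(\{1\})$ over pairs $(\Gamma,\nu)$ subject to $D(\Gamma,\nu)\le N^{-1/7}$. Set $\hat r=N(1-\hat\nu(\{1\}))$. Here and below, estimators take arbitrary values on events where their construction fails.

**Theorem 4.1.** *Let Assumptions A–D hold. Suppose that $\operatorname{tr}M_{ff}\le C_0N$ and that $T/N$ is bounded away from zero. Then*
$$\frac1N\|\hat\Sigma_{ee}-\Sigma_{ee}\|_F^2\xrightarrow{p}0,\qquad\frac{\hat r-r}N\xrightarrow{p}0.$$

The trace condition bounds the average variance of the observed variables, and it permits a bounded number of pervasive factors. In the strict model, the first conclusion is the average consistency of the variances proved for fixed $r$ in [2, Proposition 5.1]. It now holds even when $r>T$, in which case $r$ factors can reproduce the sample exactly.

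## 5. Rate of convergence and limiting distributions

Consider the strict model. The estimator has three steps.

*Step 1: a preliminary fit.* Let $S$ be the sample second moment of the first $T_1=\lceil\sqrt{NT}\rceil$ observations. Put $\delta=C_1\sqrt{N/T_1}$, where $C_1$ is the constant in (T2) of the Appendix. Choose $\tilde\Gamma=\operatorname{diag}(\tilde\gamma_i)\in\mathcal C$ to maximize the number of eigenvalues of $\Gamma^{-1/2}S\Gamma^{-1/2}$ in $[1-\delta,1+\delta]$. Call this number $N-\tilde r$.

For the remaining steps, divide the $i$th variable by $\tilde\gamma_i^{1/2}$. Let $U$ contain orthonormal eigenvectors of the rescaled $S$ for the eigenvalues in $[1-\delta,1+\delta]$, and let $V$ contain the others.

*Step 2: a functional that is exact on the model.* Let $B_i$ be a symmetric matrix of least trace norm such that the diagonal of $UB_iU'$ is the $i$th unit vector. Define the Schur complement
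$$\mathcal S(M)=U'MU-U'MV(V'MV)^{-1}V'MU.$$
For $A$ near $S$, let $W(A)$ be the diagonal matrix near $I_N$ that solves
$$\operatorname{tr}\big[B_i\,\mathcal S(W-A^{-1})\big]=0,\qquad i=1,\dots,N.\tag{5.1}$$
Set $g_i(A)=\tilde\gamma_i/W_{ii}(A)$. Because $\Sigma_{ee}^{-1}-\Sigma_{zz}^{-1}$ has rank $r$, this functional returns $\sigma_i^2$ at the population covariance matrix.

The loading space is recovered in the same way. With $M=W(A)-A^{-1}$, put
$$P(A)=J(J'J)^{-1}J',\qquad J=\tilde\Gamma^{-1/2}W(A)\big(U-V(V'MV)^{-1}V'MU\big).$$

*Step 3: removing the bias.* Let $n=T-T_1$, $k=\lceil\log_2T\rceil$ and $(n)_j=n(n-1)\cdots(n-j+1)$. For a functional $g$, define
$$\hat g=g(S)+\sum_{j=1}^k\frac1{j!\,(n)_j}\sum_{t_1,\dots,t_j}D^jg(S)\big[z_{t_1}z_{t_1}'-S,\dots,z_{t_j}z_{t_j}'-S\big].\tag{5.2}$$
The inner sum runs over distinct indices greater than $T_1$. The estimator of $\sigma_i^2$ is $\hat\sigma_i^2=\hat g_i$. Let $\omega_i^2$ be $T$ times its variance conditional on $\Lambda$ and the first $T_1$ observations.

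**Theorem 5.1.** *Let Assumptions A–C hold in the strict model. There is a constant $C_*$ such that, if $T\ge C_*N$, the following statements hold.*

(a) *With probability tending to one, $\tilde r=r$ and $c\le\omega_i\le C$ for all $i$.*

(b) *We have $N^{-1}\sum_{i=1}^N(\hat\sigma_i^2-\sigma_i^2)^2=O_p(T^{-1})$.*

(c) *For any nonrandom sequence of indices $i$,*
$$\sqrt T\,(\hat\sigma_i^2-\sigma_i^2)/\omega_i\xrightarrow{d}\mathcal N(0,1).$$

(d) *For nonrandom unit vectors $u,v$, the statistic (5.2) with $g(A)=u'P(A)v$ equals $u'Pv+O_p(T^{-1/2})$.*

The rate in (b) is that of [2, Theorem 5.1], and it could not be improved even if the errors were observed. No upper bound on the factor strengths is needed.

Confidence intervals do not require an estimate of $\omega_i$. Divide the last $n$ observations into a fixed number $m\ge2$ of equal blocks and compute (5.2) on each. The results are conditionally i.i.d. and asymptotically normal, so their Student statistic, centered at $\sigma_i^2$, has a limiting $t_{m-1}$ distribution. The constant $C_*$ then depends on $m$.

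Let $\Pi$ be the projection onto the orthogonal complement of the columns of $\Sigma_{ee}^{-1/2}\Lambda$. Under normality, the classical information bound for $\sigma_i^2$ is $2\sigma_i^4[(\Pi\circ\Pi)^{-1}]_{ii}$; see [18].

**Theorem 5.2.** *Suppose in addition that $x_t$ is normal, that $N/T\to0$, and that the absolute row sums of $(\Pi\circ\Pi)^{-1}$ are at most a constant with probability tending to one. In Step 2 take $B_i=U'\operatorname{diag}(a_i)U$, where $a_i$ is the $i$th column of $(UU'\circ UU')^{-1}$. Then Theorem 5.1 holds, and*
$$\omega_i^2=2\sigma_i^4[(\Pi\circ\Pi)^{-1}]_{ii}+o_p(1).$$

By diagonal dominance, the row sum condition holds if $\min_i\Pi_{ii}\ge1/2+c$. If $\min_i\Pi_{ii}\to1$, the variance reduces to the value $2\sigma_i^4$ of [2, Theorem 5.4].

## 6. Comparison with the maximum likelihood method

Let $M_{zz}=ZZ'/T$. The likelihood estimator maximizes $-\ln|\Sigma|-\operatorname{tr}(M_{zz}\Sigma^{-1})$ over strict $r$-factor covariance matrices $\Sigma$. As in [2], the variances are confined to a compact interval, here $[(2C_0)^{-1},2C_0]$. Denote their estimates by $\check\sigma_i^2$.

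**Proposition 6.1.** *Consider the strict model with normal errors, $r<T$ and $r\le(1-\eta)N$. For every $\Lambda$ of rank $r$ and every realization of the factors,*
$$E\,\frac1N\sum_{i=1}^N|\check\sigma_i^2-\sigma_i^2|\ge c\,\frac rT-\frac C{\sqrt T}.$$

Maximum likelihood therefore loses the $\sqrt T$ rate when $r/\sqrt T\to\infty$, and it is inconsistent when $r$ is proportional to $T$. With $r$ proportional to $N$, it needs at least order $N^2$ observations to attain the rate that Theorem 5.1 gives with order $N$.

## 7. Computational issues

Our results concern what can be learned from the data, and we do not claim a polynomial-time algorithm. The optimization in Section 4 and the preliminary fit in Section 5 are nonconvex. Step 2 consists of semidefinite programs and a contraction iteration. The sum (5.2) has $T^{O(\log T)}$ terms.

## 8. Conclusion

For generic loadings, neither a small number of factors nor pervasiveness is needed to separate common from idiosyncratic variation. Consistency requires only that $T$ be proportional to $N$. Normal inference at the rate $\sqrt T$ holds once the proportion is large enough.

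Several questions remain. We have not found the smallest $C_*$ or the optimal rate below it. Our constants depend on $\eta$, so the range $N-r=o(N)$ next to the Ledermann bound is not covered. Unlike [2], we also require random factors with independent standardized components.

## Appendix: Proofs

Write $\Sigma=\Sigma_{zz}$ and $d=N-r$, and let $\|\cdot\|_p$ denote the $L^p$ norm of a random variable. We use the following known results.

**(T1)** [10] If $F$ is an $\ell$-Lipschitz function of a standard normal vector, then $\Pr(F>\operatorname{med}F+u)\le e^{-u^2/2\ell^2}$. If $F$ is a convex $\ell$-Lipschitz function of independent variables bounded by $a$, then $\Pr(|F-EF|>u)\le Ce^{-cu^2/(a\ell)^2}$.

**(T2)** [29] Under Assumption A, the second moment $S$ of $m\ge N$ observations satisfies $\|\Sigma^{-1/2}S\Sigma^{-1/2}-I\|\le C_1\sqrt{N/m}$ with probability at least $1-2e^{-N}$. Here $C_1$ depends only on $C_0$. A $p\times q$ matrix with independent, centered, uniformly sub-Gaussian entries has norm at most $C(\sqrt p+\sqrt q+u)$ with probability at least $1-4e^{-u^2}$. The same holds for a symmetric matrix with such entries on and above the diagonal.

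**(T3)** For symmetric $A$,
$$c\|A\|_F\le\|x_t'Ax_t-\operatorname{tr}A\|_2\le\|x_t'Ax_t-\operatorname{tr}A\|_4\le C\|A\|_F.$$
The first bound follows by computing the variance, and the last from the Hanson–Wright inequality [29].

**(T4)** [11] Let $F$ be a polynomial in a standard normal vector. Its total variation distance from the normal law with the same mean and variance is at most
$$2\sqrt5\,(E\|\nabla F\|^4)^{1/4}(E\|\nabla^2F\|^4)^{1/4}/\operatorname{Var}F.$$

We also use Ostrowski's theorem. It implies that for $\Gamma\in\mathcal C$, corresponding ordered eigenvalues of $\Sigma-\Gamma$ and $\Gamma^{-1/2}\Sigma\Gamma^{-1/2}-I$ differ by a factor in $[C_0^{-1},C_0]$.

### A.1. Proof of Theorem 3.1

*Step 1: the loading space.* Put $\alpha=\eta/2$. We claim that with probability at least $1-Ce^{-cN}$, we have $\|\Lambda\|\le C$ and every matrix obtained by deleting at most $\alpha N$ rows of $\Lambda$ has least singular value at least $c$.

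The norm bound follows from (T2). Fix a unit vector $b$ and a set of $m=N-\lfloor\alpha N\rfloor$ rows. Bounding the normal density by its maximum shows that these coordinates of $\Lambda b$ have norm at most $2u$ with probability at most $(Cu)^m$. Take a union bound over at most $2^N$ row sets and over a net of the unit sphere of mesh $u/C$, which has at most $(C/u)^r$ points. The total is at most $C^Nu^{\eta N/2}$. A small constant $u$ proves the claim.

On this event,
$$L^2\succeq c(I-P),\qquad\|Pv\|\ge c\|v\|\ \text{ if $v$ has at most $\alpha N$ nonzero entries}.\tag{A.1}$$
For the second statement, write $Pv=v-\Lambda b$. The rows outside the support of $v$ give $\|Pv\|\ge c\|b\|$, while $\|v\|\le\|Pv\|+C\|b\|$.

Assumption C is preserved when $\Lambda$ is multiplied on either side by a fixed orthogonal matrix. We may therefore apply (A.1) in the eigenbasis of a fixed symmetric matrix $\Delta$. With probability at least $1-Ce^{-cN}$, this gives
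$$\|P\Delta\|_F\ge c\|\Delta\|_F.\tag{A.2}$$

*Step 2: a single competing decomposition.* Fix a symmetric $\Delta$ with $\|\Delta\|\le C_0$. We show that, with probability at least $1-CNe^{-cN}$,
$$n_\tau(L+\Delta)\le d-c\|\Delta\|_F^2+C\tau^2N.\tag{A.3}$$

By rotation, we may take $M_{ff}=\Theta=\operatorname{diag}(\theta_j)$. Let $\ell_j$ be the $j$th column of $\Lambda$, and put
$$M=L+\Delta,\qquad R=(M-\mathrm i\tau I)^{-1},\qquad K=\tau\operatorname{Im}R=\tau^2(M^2+\tau^2I)^{-1}.$$
Then $0\preceq K\preceq I$ and $\operatorname{tr}K=n_\tau(M)$. If $\operatorname{tr}K<d/2$, then (A.3) holds for small $c$, because $d\ge\eta N$. It remains to treat the case $\operatorname{tr}K\ge d/2$.

Define $R_j$ and $K_j$ in the same way from $M-\theta_j\ell_j\ell_j'$. They are independent of $\ell_j$, and the rank-one resolvent bound gives $|\operatorname{tr}K-\operatorname{tr}K_j|\le1$. The Sherman–Morrison formula gives
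$$\theta_j\ell_j'R\ell_j=1-(1+\theta_j\ell_j'R_j\ell_j)^{-1}.$$
Taking imaginary parts, we obtain
$$\theta_j^2\,(\ell_j'K\ell_j)(\ell_j'K_j\ell_j)\le\tau^2.\tag{A.4}$$

Condition on $K_j$. By Anderson's inequality, $\ell_j'K_j\ell_j$ is stochastically at least $\varepsilon^2y'K_jy/N$, with $y$ standard normal. Since $0\preceq K_j\preceq I$, a Chernoff bound gives
$$\Pr(y'K_jy\le\tfrac12\operatorname{tr}K_j)\le\exp(-\operatorname{tr}K_j/16).$$
Hence, outside an event of probability at most $Ne^{-cN}$, we have $\ell_j'K_j\ell_j\ge c$ for every $j$ with $\operatorname{tr}K_j\ge d/4$. When $\operatorname{tr}K\ge d/2$, this covers all $j$, and (A.4) gives
$$\|K^{1/2}L\|_F^2\le\|\Lambda\|^2\sum_j\theta_j^2\,\ell_j'K\ell_j\le C\tau^2N.$$

By (A.1), it follows that $\operatorname{tr}K(I-P)\le C\tau^2N$. Since $\|K^{1/2}M\|\le\tau$, it also follows that $\|K^{1/2}\Delta\|_F^2\le C\tau^2N$. Therefore
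$$\|P\Delta\|_F^2\le2\|K\Delta\|_F^2+2C_0^2\operatorname{tr}P(I-K)\le C\tau^2N+2C_0^2(d-\operatorname{tr}K).$$
Together with (A.2), this proves (A.3).

*Step 3: uniformity.* Let $\mathcal G$ be the set of matrices $\Lambda$ whose singular values lie in the interval $[c,C]$ of Step 1. On $\mathcal G$,
$$\|\Theta\Lambda'R\|\le C\|LR\|=C\|(M-\Delta)R\|\le C/\tau.$$
For $\Lambda,\tilde\Lambda\in\mathcal G$, the resolvent identity reads
$$\tilde R-R=R\Lambda\Theta(\Lambda-\tilde\Lambda)'\tilde R+R(\Lambda-\tilde\Lambda)\Theta\tilde\Lambda'\tilde R.$$
It follows that $|\operatorname{tr}K-\operatorname{tr}\tilde K|\le C\tau^{-1}\sqrt N\|\Lambda-\tilde\Lambda\|_F$. Thus, on the event $\Lambda\in\mathcal G$, the variable $\operatorname{tr}K$ is a $(C/\tau)$-Lipschitz function of $G$.

Extend this function to all $G$ with the same Lipschitz constant. By Step 2, the median of the extension is at most the right side of (A.3). By (T1), it exceeds that value by more than $\tau^2N$ with probability at most $\exp(-c\tau^6N^2)$.

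Let $\mathcal D$ be any class of symmetric matrices of norm at most $C_0$ that satisfies the covering condition of Assumption D. Changing $\Delta$ by $\tau^3\sqrt N$ in Frobenius norm changes each side of (A.3) by at most $C\tau^2N$. A union bound over $\exp(o(N^2))$ points now shows that, with probability tending to one, (A.3) holds for all $\Delta\in\mathcal D$. The constants do not depend on $\tau$ or $M_{ff}$. Taking $\mathcal D=\mathcal C-\mathcal C$ proves (a).

Now let $\mathcal D$ be the diagonal matrices of norm at most $C_0$. Suppose that $L+\Delta$ has $d$ eigenvalues in $[-\tau^2,\tau^2]$. Then $n_\tau(L+\Delta)\ge d-\tau^2N$, so $\|\Delta\|_F^2\le C\tau^2N$. Separating the largest entries, we can write
$$\Delta=\Delta_1+\Delta_2,\qquad\text{$\Delta_1$ has at most $\alpha N$ nonzero entries},\qquad\|\Delta_2\|\le C\tau.\tag{A.5}$$

*Step 4: proof of (3.3).* Apply Step 3 with $NI_r$ in place of $M_{ff}$ and with a small fixed $\tau$. Suppose that $\Delta$ is diagonal, $\|\Delta\|=1$ and $\|P\Delta P\|\le\tau^2/2$.

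By the min–max principle, the $d$ smallest eigenvalues of $N\Lambda\Lambda'+\Delta$ are at most $\tau^2/2$. For a unit vector $v$ with $a=\|(I-P)v\|$,
$$v'(N\Lambda\Lambda'+\Delta)v\ge cNa^2-3a-\tau^2/2\ge-\tau^2$$
when $N$ is large. Hence (A.5) applies. By (A.1), $\|P\Delta_1P\|\ge c\|\Delta_1\|$, and so
$$\|P\Delta P\|\ge c(1-C\tau)-C\tau.$$
For small $\tau$ this is a contradiction. By homogeneity, (3.3) follows.

*Step 5: proof of (3.2).* Keep the constant in (3.3) fixed, and apply Step 3 to $L$ with a new small $\tau$. Put $\Delta=\Sigma_{ee}-\Gamma$ and $u=\|L+\Delta-L_1\|$. If $u>\tau^2$, then (3.2) follows from $\|\Delta\|\le C_0$.

Otherwise, $M=L+\Delta$ has $d$ eigenvalues in $[-u,u]$, and (A.5) holds. Let $Q$ be the projection onto the span of $d$ corresponding eigenvectors. Since $PL=0$,
$$\|P\Delta Q\|=\|PMQ\|\le u.$$
By (A.1) and (A.5), $\|\Delta_1Q\|\le C\|P\Delta_1Q\|\le C\tau$. Hence $\|LQ\|\le\|MQ\|+\|\Delta Q\|\le C\tau$. The projections $P$ and $Q$ have the same rank, so
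$$\|P-Q\|=\|(I-P)Q\|\le C\|LQ\|\le C\tau.$$
Finally, (3.3) gives
$$\|\Delta\|\le C\|P\Delta P\|\le Cu+C\tau\|\Delta\|.$$
For small $\tau$, the last term can be absorbed into the left side. ∎

### A.2. Proof of Theorem 4.1

Condition on $\Lambda$, with $\|\Lambda\|\le C$, so that $\operatorname{tr}\Sigma\le CN$. Recall that $cN\le T\le N$. Write $Z=\Phi X$, where $\Phi=(\Lambda M_{ff}^{1/2},\Sigma_{ee}^{1/2})$ and $X=(x_1,\dots,x_T)$. Let $\nu_\Gamma$ be the spectral distribution of $\Gamma^{-1/2}\Sigma\Gamma^{-1/2}$.

Let $\Phi_\kappa$ be obtained from $\Phi$ by setting to zero the singular values above $\sqrt\kappa$. This is a change of rank at most $CN/\kappa$. By interlacing, it changes $b_\Gamma(s)$ and $\int bx(1+bx)^{-1}\nu_\Gamma(dx)$ by at most $C/\kappa$, uniformly in $\Gamma$, $s\in[1,2]$ and $b>0$.

*Step 1: the equation for fixed $\Gamma$.* Work first with $\Phi_\kappa$ in place of $\Phi$. Put
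$$y_t=T^{-1/2}\Gamma^{-1/2}\Phi_\kappa x_t,\qquad A=T\,Ey_ty_t',\qquad R=\Big(sI+\sum_ty_ty_t'\Big)^{-1}.$$
Then $\|A\|\le C\kappa$. Let $R_t$ be the resolvent without observation $t$, and put $q_t=y_t'R_ty_t$. The Schur complement formula and a comparison of the two Gram matrices give
$$sb_\Gamma(s)=\frac1T\sum_t\frac1{1+q_t},\qquad T(1-sb_\Gamma(s))=N-s\operatorname{tr}R.$$
Replacing one observation changes $\operatorname{tr}AR_t$ by at most $C\kappa$. The Efron–Stein inequality and (T3) therefore give $\operatorname{Var}q_t\le C\kappa^2/T$.

Let $\beta=sEb_\Gamma(s)=E(1+q_1)^{-1}$ and $\bar R=(sI+\beta A)^{-1}$. By the resolvent identity,
$$E\operatorname{tr}(R-\bar R)=\beta E\operatorname{tr}(RA\bar R)-T\,E\frac{y_1'\bar RR_1y_1}{1+q_1}.$$
Replacing $(1+q_1)^{-1}$ by $\beta$ costs $O(\kappa^2\sqrt T)$, by the Cauchy–Schwarz inequality. What remains is $\beta E\operatorname{tr}[(R-R_1)A\bar R]=O(\kappa)$.

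Take $\kappa=N^{1/6}$ and return to $\Phi$. With $\bar b=Eb_\Gamma(s)$, we obtain
$$1-s\bar b-\frac NT\int\frac{\bar bx}{1+\bar bx}\,\nu_\Gamma(dx)=O(N^{-1/6}),\tag{A.6}$$
uniformly in $\Gamma$ and $s$. Here we used that the left side is Lipschitz in $\bar b$, because $\nu_\Gamma$ has bounded mean.

The Efron–Stein inequality also gives $\operatorname{Var}b_\Gamma(s)\le C/T$. Hence $ED(\Sigma_{ee},\nu_{\Sigma_{ee}})=O(N^{-1/6})$. With probability tending to one, the true pair is feasible, and so
$$\hat\nu(\{1\})\ge d/N.\tag{A.7}$$

*Step 2: uniformity in $\Gamma$.* Now fix $s$, $\kappa$ and $a>0$. Let $X^a$ be obtained by truncating the entries of $X$ at $a$ and recentering. Compute $b^*_\Gamma$ from $\Phi_\kappa X^a$ in place of $Z$.

The statistic $b_\Gamma(s)$ is the average of $(s+y^2)^{-1}$ over the singular values $y$ of $\Gamma^{-1/2}Z/\sqrt T$. By the Hoffman–Wielandt inequality,
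$$\sup_\Gamma|b_\Gamma(s)-b_\Gamma^*|\le C/\kappa+C\sqrt\kappa\,\|X-X^a\|_F/T.$$
The expectation of the right side can be made arbitrarily small by choosing first $\kappa$ and then $a$.

The function $(s+y^2)^{-1}$ has an integrable second derivative. It is therefore a difference of two even, convex, Lipschitz functions. Consequently, $b_\Gamma^*$ is a difference of two convex functions of $X^a$, each with Lipschitz constant $C\sqrt\kappa/T$. By (T1),
$$\Pr(|b_\Gamma^*-Eb_\Gamma^*|>u)\le C\exp\big(-cu^2T^2/(\kappa a^2)\big).$$
The resolvent identity gives
$$|b_\Gamma^*-b^*_{\Gamma_1}|\le C\kappa\,\frac{\|X^a\|^2}T\,\frac{\|\Gamma-\Gamma_1\|_F}{\sqrt N},$$
and $E\|X^a\|^2\le CT$ by (T2). Assumption D and a union bound now show that $\sup_\Gamma|b_\Gamma(s)-Eb_\Gamma(s)|\to0$ in probability. This quantity is bounded, so we may integrate over $s$. With (A.6), we obtain
$$\sup_{\Gamma\in\mathcal C}D(\Gamma,\nu_\Gamma)\xrightarrow{p}0.\tag{A.8}$$

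*Step 3: inversion.* With probability tending to one, $\operatorname{tr}M_{zz}\le CN$. Jensen's inequality then gives, for all $\Gamma$ and $s\in[1,2]$,
$$c\le b_\Gamma(s)\le1,\qquad c^2\le-\frac{d}{ds}b_\Gamma(s)\le1.$$
Write $\hat\Gamma=\hat\Sigma_{ee}$. By feasibility, (A.8) and a change of variable,
$$\int_{\mathcal I}\Big|\int\frac{bx}{1+bx}\,(\hat\nu-\nu_{\hat\Gamma})(dx)\Big|\,db\xrightarrow{p}0\tag{A.9}$$
for an interval $\mathcal I\subset[c,1]$ of length at least $c^2$.

This implies $\int f\,d(\hat\nu-\nu_{\hat\Gamma})\to0$ in probability for every continuous $f$ on $[0,\infty]$. Otherwise, compactness would give two different probability measures whose transforms agree on an interval. Expanding about an interior point $b_0$ of that interval would show that they agree on every polynomial in $(1+b_0x)^{-1}$. This contradicts the Weierstrass theorem.

Take $f(x)=\tau^2/((x-1)^2+\tau^2)$ with $\tau\le1/C_0$. By (A.7), Ostrowski's theorem and (3.1), with probability tending to one,
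$$\frac dN\le\hat\nu(\{1\})\le\frac{n_{C_0\tau}(\Sigma-\hat\Gamma)}N+o_p(1)\le\frac dN-\frac cN\|\hat\Gamma-\Sigma_{ee}\|_F^2+C\tau^2+o_p(1).$$
Since $\tau$ is arbitrary, both conclusions follow. ∎

### A.3. Proofs of Theorems 5.1 and 5.2

We first study the statistic (5.2) for a general functional.

**Lemma A.1.** *Let Assumption A hold, with $\Sigma$ fixed. Suppose that $\varphi(H)=g(\Sigma+\Sigma^{1/2}H\Sigma^{1/2})$ is holomorphic and bounded by $C$ on the complex symmetric matrices with $\|H\|<\rho$, and that it is real for real $H$. Let $S$ be nonrandom with $\|\Sigma^{-1/2}S\Sigma^{-1/2}-I\|\le\rho/8$. Suppose that $n\ge cT$ and that $n/N$ exceeds a sufficiently large constant. Then*
$$|E\hat g-g(\Sigma)|\le\frac CT,\qquad n\operatorname{Var}\hat g=\operatorname{Var}\big(Dg(\Sigma)[z_tz_t']\big)+O\Big(\frac{N+k}n\Big)\le C.$$
*If also $n\operatorname{Var}\hat g\ge c$, then $(\hat g-g(\Sigma))/(\operatorname{Var}\hat g)^{1/2}$ converges in distribution to $\mathcal N(0,1)$. All constants may depend on $\rho$.*

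*Proof.* Let $q$ be the Taylor polynomial of $\varphi$ of degree $k$ about the point corresponding to $S$. Cauchy's estimates give $|q-\varphi|\le C2^{-k}\le C/T$ on $\|H\|\le\rho/4$.

Write $q(H)=\sum_{j=0}^kq_j(H)$, where $q_j(H)=q_j[H,\dots,H]$ and $q_j[\cdot]$ is a symmetric $j$-linear form. Since $q$ is bounded on that ball, Cauchy's estimates also give
$$|D^lq_j(H)[H_1,\dots,H_l]|\le C^j\|H\|^{j-l}\|H_1\|\cdots\|H_l\|,\qquad l=1,2,\quad j\ge l.\tag{A.10}$$

Put $X_t=\Sigma^{-1/2}z_tz_t'\Sigma^{-1/2}-I$. Expanding (5.2) by multilinearity, we get
$$\hat g=q(0)+\sum_{j=1}^k\xi_j,\qquad\xi_j=\frac1{(n)_j}\sum_{t_1,\dots,t_j\text{ distinct}}q_j[X_{t_1},\dots,X_{t_j}].$$
The $\xi_j$ are centered and mutually uncorrelated. This proves the bias bound. Moreover,
$$\operatorname{Var}\xi_j=\frac{j!\,w_j^2}{(n)_j},\qquad\text{where }w_j^2=Eq_j[X_1,\dots,X_j]^2.$$

*Variance.* The number $w_j$ depends on the law of $X_t$ only through its covariance. Let $Y$ be a centered normal matrix with that covariance. We can write $Y=OY_0O'$, where $O=\Sigma^{-1/2}\Phi$ has orthonormal rows and $Y_0$ is symmetric with independent entries of bounded variance on and above the diagonal. By (T2), $E\|Y\|^{2j}\le(C(N+j))^j$.

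Let $\tilde Y$ be an independent copy of $Y$, and put $Y^c=(Y+\mathrm i\tilde Y)/\sqrt2$. Wick's formula for circular complex normal variables gives
$$Eq_j(Y^c)=0,\qquad E|q_j(Y^c)|^2=j!\,w_j^2.$$
Apply the Gaussian Poincaré inequality and (A.10), noting that $\|H_1\|\le\|H_1\|_F$. This yields
$$j!\,w_j^2\le C^jE\|Y^c\|^{2(j-1)}\le C\big(C(N+k)\big)^{j-1}.$$
Since $(n)_j\ge n^j/2$ for $j\le k$ and large $n$,
$$n\operatorname{Var}\xi_j\le C\Big(\frac{C(N+k)}n\Big)^{j-1}\le C\,4^{-(j-1)}.\tag{A.11}$$
The linear form $q_1$ differs from $D\varphi(0)$ by $O(1/T)$ in norm. The variance statement follows.

*Normality.* By (A.11), it suffices to treat $F=\sqrt n\sum_{j\le m}\xi_j$ for large fixed $m$. We replace the $X_t$, one at a time, by independent copies $Y_t$ of $Y$, following the invariance method of [22]. At each stage, let $F_t$ be the sum of the terms of $F$ that contain the index $t$. It is linear in the $t$th matrix.

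By (T3) and Minkowski's inequality, applied one argument at a time, each term $q_j[\cdots]$ has $L^4$ norm at most $C^jw_j$. For martingale differences $h_l$, Burkholder's inequality gives $\|\sum h_l\|_4^2\le C\sum\|h_l\|_4^2$. Order the indices other than $t$ and apply this inequality $j-1$ times. Since $w_j^2\le Cn^{j-1}$,
$$\|F_t\|_4\le C_m\sum_{j\le m}n^{1/2-j}\,n^{(j-1)/2}\,w_j\le C_mn^{-1/2}.$$
The first two moments of $X_t$ and $Y_t$ agree. For a test function with three bounded derivatives, the total replacement error is therefore $O(n\cdot n^{-3/2})$.

We may now assume that the $X_t$ are the normal matrices $Y_t$. Let $\tilde E$ integrate over independent copies $\tilde Y_t$, and define the Hermite polynomial
$$\zeta_j=\tilde E\,q_j\Big(\frac1n\sum_t(Y_t+\mathrm i\tilde Y_t)\Big).$$
Its variance is $j!\,w_j^2/n^j$. In its multilinear expansion, the terms with distinct indices sum to $(n)_jn^{-j}\xi_j$. Every other term involves fewer than $j$ of the $Y_t$ and is orthogonal to $\xi_j$. Hence
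$$E(\xi_j-\zeta_j)^2=\big(1-(n)_jn^{-j}\big)\operatorname{Var}\xi_j=O(n^{-2}).$$

Up to a negligible error, $F$ thus has the law of
$$\sqrt n\sum_{j=1}^m\tilde E\,q_j\big((Y+\mathrm i\tilde Y)/\sqrt n\big).$$
View this as a polynomial in the standard normal coordinates of $Y$. By (A.10), the norm of its gradient is $O(1)$ in $L^4$, and the norm of its Hessian is $O(n^{-1/2})$ in $L^4$. The conclusion follows from (T4). ∎

*Proof of Theorem 5.1.* Condition on $\Lambda$ and the first $T_1$ observations. We work on the event that (A.1), (3.2) and (3.3) hold and
$$(1-\delta)\Sigma\preceq S\preceq(1+\delta)\Sigma.$$
Its probability tends to one. By taking $C_*$ large, we make $\delta\le C_1(N/T)^{1/4}$ as small as needed.

*The preliminary fit.* The choice $\Gamma=\Sigma_{ee}$ gives at least $d$ eigenvalues in $[1-\delta,1+\delta]$, so $\tilde r\le r$. By Ostrowski's theorem, $\Sigma-\tilde\Gamma$ has $N-\tilde r\ge d$ eigenvalues of size $O(\delta)$. Hence (3.2) gives $\|\tilde\Gamma-\Sigma_{ee}\|\le C\delta$. The nonzero eigenvalues of $L$ are at least $c$, so Weyl's inequality forces $\tilde r=r$.

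From now on, use the rescaled variables. Then $\Sigma_{ee}=I+O(\delta)$, where the order of a matrix refers to its spectral norm. The matrix $L^\circ=\Sigma_{ee}^{-1}-\Sigma^{-1}$ is positive semidefinite of rank $r$, with nonzero eigenvalues in $[c,C]$. Let $P^\circ$ be the projection onto its null space.

That null space is the image of the range of the original $P$ under a diagonal matrix $D_0$ with entries in $[c,C]$. Applying (3.3) to $D_0\Delta D_0$ gives $\|P^\circ\Delta P^\circ\|\ge c\|\Delta\|$ for diagonal $\Delta$. Also, $\tilde L=I-S^{-1}$ equals $L^\circ+O(\delta)$. The Weyl and Davis–Kahan inequalities therefore give
$$UU'=P^\circ+O(\delta),\qquad U'\tilde LU=O(\delta),\qquad V'\tilde LV\succeq cI.$$
In particular, $\|U'\Delta U\|\ge c\|\Delta\|$.

By the Hahn–Banach theorem, each functional $U'\Delta U\mapsto\Delta_{ii}$ extends to all symmetric $d\times d$ matrices with norm at most $C$. Thus every $B_i$ has trace norm at most $C$. The map $\mathcal B(H)=\operatorname{diag}(\operatorname{tr}B_1H,\dots,\operatorname{tr}B_NH)$ satisfies
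$$\mathcal B(U'\Delta U)=\Delta,\qquad\|\mathcal B(H)\|\le C\|H\|,\tag{A.12}$$
for complex as well as real arguments.

*The functional.* Put $W=I+\Delta$ and $\Xi=A^{-1}-S^{-1}$. Since $U'\tilde LV=0$, equation (5.1) is equivalent to
$$\Delta=\mathcal B\big(U'\Xi U-U'\tilde LU+\mathcal Q(\Delta-\Xi)\big),\tag{A.13}$$
where
$$\mathcal Q(H)=U'HV\big(V'(\tilde L+H)V\big)^{-1}V'HU.$$
For small $H$, we have $\|\mathcal Q(H)\|\le C\|H\|^2$, and the derivative of $\mathcal Q$ has norm at most $C\|H\|$.

Choose a small constant $\rho_0$. If $\delta$ and $\|\Xi\|$ are at most $c\rho_0$, the right side of (A.13) is a contraction of the set of complex diagonal matrices with $\|\Delta\|\le\rho_0$. Its unique fixed point is holomorphic in $\Xi$, as a uniform limit of holomorphic iterates.

For $A=\Sigma+\Sigma^{1/2}H\Sigma^{1/2}$ with $\|H\|\le1/2$, we have $\|\Xi\|\le C(\|H\|+\delta)$. Hence each $g_i$ satisfies the hypotheses of Lemma A.1 with a constant $\rho$. So does $u'P(A)v$, because $J=\tilde\Gamma^{-1/2}U+O(\rho_0)$.

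Let $A=L+\Gamma$, with $\Gamma$ diagonal and near $\Sigma_{ee}$. Then $\Gamma^{-1}-A^{-1}$ has rank $r$, so its Schur complement vanishes. By uniqueness, $W(A)=\Gamma^{-1}$. In particular, $g_i(\Sigma)$ is the original variance $\sigma_i^2$. At $A=\Sigma$, the columns of $U-V(V'MV)^{-1}V'MU$ span the null space of $L^\circ$, and it follows that $P(\Sigma)=P$.

*Conclusion.* Write $Dg_i(\Sigma)[H]=\operatorname{tr}(G_iH)$ with $G_i$ symmetric. Differentiating the identity $g_i(L+\Gamma)=\tilde\gamma_i\Gamma_{ii}$ shows that $(G_i)_{ii}=\tilde\gamma_i$. By (T3),
$$\operatorname{Var}(z_t'G_iz_t)\ge c\|\Phi'G_i\Phi\|_F^2\ge c\|\Sigma_{ee}^{1/2}G_i\Sigma_{ee}^{1/2}\|_F^2\ge c.$$
Lemma A.1 now gives $c\le\omega_i\le C$, conditional mean squared errors at most $C/T$, and conditional asymptotic normality. These statements are uniform over the conditioning event, which proves (a)–(d). ∎

*Proof of Theorem 5.2.* Now $\delta\to0$ and $n/T\to1$. The range of $P^\circ$ is the image of the range of $\Pi$ under a matrix $I+O(\delta)$, so $UU'=\Pi+O(\delta)$. By the Cauchy–Schwarz inequality, the absolute row sums of $UU'\circ UU'-\Pi\circ\Pi$ are $O(\delta)$. The new matrices $B_i$ therefore satisfy (A.12), which is the only property of the $B_i$ used above. They also satisfy
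$$\|B_i\|_F^2=[(UU'\circ UU')^{-1}]_{ii}=[(\Pi\circ\Pi)^{-1}]_{ii}+O(\delta).$$

At $A=\Sigma$, both $\Delta$ and $\Xi$ are $O(\delta)$. Also, $(\Sigma^{-1}-I)U=O(\delta)$ implies $\Sigma^{-1/2}U=U+O(\delta)$. Differentiating (A.13) gives
$$Dg_i(\Sigma)[\Sigma^{1/2}H\Sigma^{1/2}]=\sigma_i^2\operatorname{tr}(B_iU'HU)+O(\delta\|H\|).$$
Under normality, the variance of this linear form at $H=X_t$ is $2\sigma_i^4\|B_i\|_F^2+O(\delta)$. The remaining variance in Lemma A.1 is $O((N+k)/n)$, which tends to zero. ∎

### A.4. Proof of Proposition 6.1

Let $\check L$ and $\check\Sigma_{ee}$ be the fitted components, and put $\mathcal E=\sum_i|\check\sigma_i^2-\sigma_i^2|$. Let $\theta_1\ge\dots\ge\theta_N$ be the eigenvalues of $\check\Sigma_{ee}^{-1/2}M_{zz}\check\Sigma_{ee}^{-1/2}$, with eigenvectors $u_j$. Maximization over the loadings gives [18]
$$\check\Sigma_{ee}^{-1/2}\check L\check\Sigma_{ee}^{-1/2}=\sum_{j\le r}(\theta_j-1)_+u_ju_j'.$$

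Put $h_i=(M_{zz}-\check L)_{ii}/\check\sigma_i^2$. The display shows that $h_i\ge0$ and $\sum_ih_i\le r+\sum_{j>r}\theta_j$. It also shows that the derivative of the likelihood in the $i$th variance is $(h_i-1)/\check\sigma_i^2$. Thus $h_i\ge1$ unless $\check\sigma_i^2$ is at the lower endpoint, which happens for at most $2C_0\mathcal E$ indices. Hence
$$\sum_{j>r}\theta_j\ge d-2C_0\mathcal E.\tag{A.14}$$

Let $Z_w=\Sigma_{ee}^{-1/2}Z/\sqrt T$. Let $Q$ be the projection in $\mathbb R^T$ onto the orthogonal complement of the row space of $(I-\Pi)Z_w$. Almost surely, $Q$ has rank $T-r$. By normality it is independent of $\Pi Z_w$, which contains no factor component.

Since $Z_wQ=\Pi Z_wQ$, the squared norm $p_i$ of the $i$th row of $Z_wQ$ has the law of $\Pi_{ii}\chi^2_{T-r}/T$. The matrix $Z_w(I-Q)$ has rank at most $r$, so the Eckart–Young theorem gives
$$\sum_{j>r}\theta_j\le\sum_i\frac{\sigma_i^2}{\check\sigma_i^2}\,p_i\le d\Big(1-\frac rT\Big)+C\mathcal E+C\sum_i|p_i-Ep_i|.$$
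Combine this with (A.14) and take expectations. Since $E|p_i-Ep_i|\le\sqrt{2/T}$ and $d\ge\eta N$, the proposition follows. ∎
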